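\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem*{ithm}{Theorem 1}
\newtheorem*{jthm}{Theorem 2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
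\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Iwasawa Main Conjecture for a Coleman family]{An elementary approach to the Euler system and the Iwasawa Main Conjecture for a Coleman family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Ochiai's theorem on the Beilinson--Kato Euler system of a Coleman family and on one inclusion in its two-variable Main Conjecture. We first review Kato's results for a single cuspform. We then pass to the family by linear algebra, Weierstrass division and unique factorization. We also show that the big image hypothesis of the original statement is never satisfied, and we work under a weaker one which can be checked on the residual representation.
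\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the Iwasawa theory of a non-ordinary family of elliptic cuspforms. Our aim is a simple proof of the main theorem of Ochiai \cite[Theorem 3]{Och18}. We prove it in the following form; the notation is introduced in \S\S\ref{sec:one}--\ref{sec:bound}.

\begin{ithm}[Theorems \ref{thm:Lp}, \ref{thm:zeta}, \ref{thm:IMC} and Corollary \ref{cor:ES}]
Let $p$ be odd. Let $\mathbb F$ be a Coleman family of slope $s$ over $R=\OO[[X]]$ whose Galois representation $\TT$ is residually irreducible. Fix an integer $h\ge s$ and bases $\Xi^\pm$ of $\TT^\pm$.
\begin{enumerate}
\item The critical values of the members of $\mathbb F$ are interpolated by a $p$-adic $L$-function $L_p\in R\widehat\otimes\mathcal H^+_{h,\mathrm{cyc}}$.
\item There is an Euler system $\{\cZ(m)\}$ for $\TT$ which specializes to Kato's zeta elements at every arithmetic point. The Coleman map sends $\cZ(1)$ to $L_p$.
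\end{enumerate}
Write $H^i=H^i(\Q_\Sigma/\Q,(\TT\widehat\otimes\Lambda^\sharp_{\mathrm{cyc}})^*(1))$. Let $\cL$ be the sum of the local groups $H^2$ at the primes of $\Sigma$, and put $\Sha^2=\ker(H^2\to\cL)$. Suppose that
\begin{enumerate}
\item[\textbf{(BI)}] the image of $G_{\Q(\mu_{p^\infty})}$ in $\operatorname{Aut}_R(\TT)$ contains a conjugate of $SL_2(\Z_p)$.
\end{enumerate}
Then the following hold over $R\widehat\otimes\Lambda_{\mathrm{cyc}}$.
\begin{enumerate}
\item[(3)] The module $H^2$ is torsion.
\item[(4)] We have $\ch(H^1/\langle\cZ(1)\rangle)\subset\ch(\Sha^2)$. Equivalently,
\[
\ch(\cL)\cdot\ch\bigl(H^1/\langle\cZ(1)\rangle\bigr)\subset\ch(H^2).
\]
\end{enumerate}
\end{ithm}

The formulation of (3) and (4) in \cite[Theorem 6.8]{Och18} differs in two ways. The factor $\ch(\cL)$ is absent, and the hypothesis is that $\TT$ is residually irreducible at $p$ and that
\begin{enumerate}
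\item[\textbf{(SL)}] the image of $G_\Q$ contains $SL_2(R)$.
\end{enumerate}
Our construction settles that formulation as well.

\begin{jthm}[Corollary \ref{cor:SL}]
No Coleman family satisfies \textup{(SL)}. In particular \cite[Theorem 6.8]{Och18} is true exactly as stated, but it applies to no family.
\end{jthm}

Theorem 1 is therefore the statement with content, and its proof does not use Theorem 2. Condition (BI) is a formal consequence of (SL), and it holds whenever $p\geq7$ and the residual image contains $SL_2(\mathbb F_p)$. If $\TT$ is residually irreducible at $p$, then $\ch(\cL)$ is the product of the Euler factors at the bad primes $\ell\neq p$. Kato's conjecture for a single form does not allow this factor to be dropped (Remark \ref{rem:final}).

Three approaches to the Euler system of a Coleman family are known.
\begin{enumerate}
\item[(a)] Ochiai \cite{Och18} glues Kato's classes with the help of a two-variable $p$-adic $L$-function and of the Coleman map of \cite{NO}. He then applies his theory of Euler systems for Galois deformations \cite{Och05}.
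\item[(b)] Hansen \cite{Han}, Wang \cite{Wa} and Benois--B\"uy\"ukboduk \cite{BB} interpolate the classes over the eigencurve. The construction of \cite{BB} uses overconvergent \'etale cohomology. It works on a small neighbourhood of a point, and its classes retain auxiliary factors.
\item[(c)] Nakamura \cite{Na} and Colmez--Wang \cite{CW} obtain normalized classes over the universal deformation. They use completed cohomology and the $p$-adic Langlands correspondence.
\end{enumerate}
Our method is closest to (b), and it gives a normalization of the kind found in (c) on the whole given disc. It has three steps.

First, truncating the operator $U_p$ reduces the existence of a family of modular symbols to the vanishing of some minors. We scale this family so that its values are coprime. Coprimality alone makes it Galois stable, so no \'etale sheaves in families are needed.

Second, we push Kato's classes forward along this family. Each resulting class carries two unwanted factors. One is a Weierstrass polynomial in the cyclotomic variable up to a unit, so divisibility by it can be tested at arithmetic points. The other is a value of the modular symbol, and these values are coprime.

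Third, the inclusion (4) says that certain meromorphic functions on the open bidisc are integral. The classical Euler system bound over a discrete valuation ring says that their values are integral, and this is enough.

The deep results which we quote are Kato's theorems on individual cuspforms (Theorem \ref{thm:Kato}) and the bound over a discrete valuation ring (Theorem \ref{thm:Rubin}). Neither concerns families, and both also underlie \cite{Och18}. No result of \cite{Och18}, \cite{Och05} or the works in (b) and (c) is used. The Coleman map appears only in the assertion that mentions it, and $L_p$ is not needed to construct the Euler system or to prove (3) and (4).

\section{Zeta elements for a cuspform (Review of known results)}\label{sec:one}

Fix an odd prime $p$ and an isomorphism $\C\simeq\overline\Q_p$. Let $K/\Q_p$ be a finite extension, with ring of integers $\OO$ and uniformizer $\varpi$. Let $M$ be a multiple of $p$ and put $\Gamma=\Gamma_1(M)$. Replacing $M$ by $pM$ changes no Hecke eigenvalue, so we assume $M\ge5$.

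In this section $f=\sum a_nq^n\in S_k(\Gamma)$ is a normalized eigenform for all Hecke operators, with $k\ge2$ and $a_n\in\OO$. We write $L_{(N)}(f,\chi,j)$ for the value at $j$ of the series $\sum_{(n,N)=1}a_n\chi(n)n^{-z}$, analytically continued.

\subsection{Modular symbols}
Let $\Delta_0$ be the group of divisors of degree zero on $\mathbb P^1(\Q)$. It is spanned by the divisors $D_x=(\infty)-(x)$ with $x\in\Q$, and it is finitely generated over $\Z[\Gamma]$. Let $\mathcal G$ be the monoid of integral matrices with nonzero determinant and with bottom row $\equiv(0,1)\bmod M$. For a left $\mathcal G$-module $E$ put $\Symb(E)=\operatorname{Hom}_\Gamma(\Delta_0,E)$, and define
\[
(T_n\Phi)(D)=\sum_{g\in\mathcal G/\Gamma,\ \det g=n}g\,\Phi(g^{-1}D)\qquad(n\ge1\text{ or }n=-1).
\]
Thus $T_p$ is the operator usually called $U_p$.

Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k-2$ over $K$ in a row vector $v=(v_1,v_2)$, with $(gP)(v)=P(vg)$. Then $\Symb(\mathcal P_k)=H^1_c(Y_1(M),\mathcal P_k)$ by \cite[Proposition 4.2]{AS}. By Eichler--Shimura and Deligne, the subspace $V_f$ on which $T_n=a_n$ for all $n\geq1$ is the two-dimensional Galois representation of $f$. Geometric Frobenius at $\ell\nmid M$ has trace $a_\ell$. Complex conjugation acts as $T_{-1}$, and its eigenspaces $V_f^\pm$ are lines. Choose bases $b^\pm$ of these lines, rational over the Hecke field. The complex periods $\Omega^\pm$ are defined by
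\[
\Phi_f=\Omega^+b^++\Omega^-b^-,\qquad \Phi_f(D)(v)=\int_Df(z)(v_1z+v_2)^{k-2}\,dz .
\]

By Poincar\'e duality, the limit under the trace maps
\[
\bH:=\varprojlim_nH^1_{\text{\'et}}\bigl(Y_1(Mp^n)_{\overline\Q},\Z/p^n(1)\bigr)=\varprojlim_n(\Delta_0/p^n)_{\Gamma_1(Mp^n)}
\]
is a completion of $\Delta_0$. Let $P_n$ be $M$ times the universal point on $Y_1(Mp^n)$; it has order $p^n$. Cup product with $P_n^{\otimes(k-2)}$, followed by the trace to $Y_1(M)$, defines a continuous $G_\Q$-equivariant map $\pi_f:\bH\to V_f^*$. Over $\C$ the point $P_n$ corresponds to the vector $(0,1)$, so that
\begin{equation}\label{eq:pif}
\pi_f(D)(\Phi)=\Phi(D)(0,1)\qquad(D\in\Delta_0,\ \Phi\in V_f).
\end{equation}

\subsection{Kato's classes}
For $m$ prime to $p$ put $G_m=\operatorname{Gal}(\Q(\mu_{mp^\infty})/\Q)$. Let $\sigma_b\in G_m$ raise roots of unity to the power $b$. For a profinite $\Z_p[G_\Q]$-module $T$ put
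\[
H_m(T)=\varprojlim_nH^1\bigl(\Q_\Sigma/\Q(\mu_{mp^n}),T(1)\bigr).
\]
Here $\Sigma$ is any finite set containing $\infty$, the divisors of $mp$ and the primes at which $T$ ramifies. The choice does not matter, because universal norms are unramified outside $p$. We define $H_m(V_f^*)$ by choosing a lattice and inverting $p$.

The line $\mathcal D_f=\operatorname{Fil}^0D_{\mathrm{dR}}(V_f^*(1-j))$ is the same for all $1\le j\le k-1$, and it is a quotient of the space of modular forms of weight $k$. The period map $\per:\mathcal D_f\otimes\C\to V_f^*\otimes\C$ identifies it with the annihilator of $\Phi_f$, since two holomorphic classes have cup product zero. In particular both components $\per^\pm$ are nonzero.

Let $\chi$ be a character modulo $mp^n$ and let $y\in H_m(V_f^*)$. Twist $y$ by $(e^{2\pi i/p^r})_r^{\otimes(-j)}$, project to $\Q(\mu_{mp^n})$, and apply the dual exponential map at $p$. The result lies in $\mathcal D_f\otimes_\Q\Q(\mu_{mp^n})$. Applying $\omega\otimes\xi\mapsto\sum_b\chi(b)\sigma_b(\xi)\,\omega$ gives an element $\exp^*_{j,\chi}(y)$ of $\mathcal D_f\otimes\C$. We put
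\[
\ev_{j,\chi}(y)=(2\pi i)^j\per\bigl(\exp^*_{j,\chi}(y)\bigr)^{\pm},\qquad\pm=(-1)^j\chi(-1).
\]
This sign is understood in every formula for $\ev_{j,\chi}$ in this section. By construction,
\begin{equation}\label{eq:semilinear}
\ev_{j,\chi}(\sigma_by)=b^j\chi(b)^{-1}\ev_{j,\chi}(y).
\end{equation}

\begin{thm}[Kato]\label{thm:Kato}
\begin{enumerate}
\item Let $g$ be a newform of weight $k\geq 2$ and any level, with coefficients in $\OO$. Then $H_1(V_g^*)$ is free of rank one over $\OO[[G_1]][1/p]$. There is a linear map $z_g:V_g^*\to H_1(V_g^*)$ such that
\[
\ev_{j,\phi}(z_g(\gamma))=L_{(p)}(g,\phi,j)\,\gamma^\pm
\]
for $1\le j\le k-1$ and all $\phi$ of $p$-power conductor. Moreover $L_{(p)}(g,\phi,k-1)\ne0$ for all but finitely many such $\phi$.
\item Let $x=a/B$ with $a\in\Z$ and $B\geq1$. Let $m$ be prime to $p$, and let $c>1$ satisfy $c\equiv1\bmod 6BMm$. There is a class $y_x\in H_m(\bH)$ such that
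\[
\ev_{k-1,\chi}(\pi_fy_x)=\Bigl(c^2-\frac{c^{k-1}}{\chi(c)}\Bigr)\Bigl(c^2-\frac{c}{\chi(c)}\Bigr)L_{(pmB)}(f,\chi,k-1)\,\pi_f(D_x)^\pm
\]
for every eigenform $f$ of level $M$ and any weight $k\ge2$, and every $\chi$ modulo $mp^n$.
\end{enumerate}
\end{thm}

\begin{rem}
We locate these statements in \cite{Ka}, where our $V_g^*$ is written $V(g^*)(k-1)$.
\begin{enumerate}
\item The first part consists of Theorems 12.4(2), 12.5(1) and 13.5. The nonvanishing is due to Jacquet--Shalika and Rohrlich.
\item For the second part put $L=mBp^n$, and let $S$ be the set of primes dividing $pmB$. Push the Beilinson element ${}_{c,c}z_{L,LM}$ forward along the map
\[
Y(L,LM)\to Y_1(Mp^n)\otimes\Q(\mu_{mp^n}),\qquad\tau\mapsto(\tau+a)/B,
\]
of \S5, and take its \'etale regulator. By Proposition 2.3 these classes are compatible in $n$, and $y_x$ is their limit. Kato's class of weight $k$ with $r'=1$ is defined in \S8 from the same elements, by multiplying with the $(k-2)$-th power of the second basis section of order $p^n$. The isogeny underlying the above map carries that section to $P_n$. By the projection formula, $\pi_fy_x$ is thus the image of $({}_{c,c}z^{(p)}_{1,M,mp^n}(k,0,1,a(B),S))_n$. Likewise $\pi_f(D_x)$ is the image of $\delta_{1,M}(k,1,a(B))$. The formula is the case $(r,r')=(k-1,1)$ of Theorems 5.6 and 9.6. The four modular symbols occurring there coincide because $c\equiv1\bmod BM$.
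\end{enumerate}
\end{rem}

The first part extends to all tame conductors by twisting.

\begin{lemma}\label{lem:tame}
An element of $H_m(V_f^*)\otimes\overline\Q_p$ is determined by its images under the maps $\ev_{k-1,\chi}$. There is a linear map $z_{f,m}:V_f^*\to H_m(V_f^*)\otimes\overline\Q_p$ such that
\begin{equation}\label{eq:zfm}
\ev_{j,\chi}(z_{f,m}(\gamma))=L_{(pm)}(f,\chi,j)\,\gamma^\pm\qquad(1\le j\le k-1,\ \chi\bmod mp^n).
\end{equation}
\end{lemma}

\begin{proof}
Enlarge $K$. By Shapiro's lemma $H_m(V_f^*)=\bigoplus_\psi H_1(V_f^*\otimes\psi)$, where $\psi$ runs over the characters modulo $m$. We have $V_f^*\otimes\psi\simeq V_g^*$ for the newform $g$ attached to $f\otimes\psi$. The map $\ev_{j,\psi\phi}$ vanishes on the other summands. On this summand it is the map $\ev_{j,\phi}$ of $g$, followed by an isomorphism of lines which depends only on the sign.

By Theorem \ref{thm:Kato}(1), a generator of $H_1(V_g^*)$ has nonzero image under $\ev_{k-1,\phi}$ for almost all $\phi$. An element of $\OO[[G_1]][1/p]$ vanishing at almost all of the corresponding characters is zero. With \eqref{eq:semilinear} this proves the first assertion.

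There are polynomials $Q_\ell$, independent of $j$ and $\phi$, such that
\[
L_{(pm)}(f,\psi\phi,j)=L_{(p)}(g,\phi,j)\prod_{\ell\mid Mm,\ \ell\ne p}Q_\ell(\phi(\ell)\ell^{-j}).
\]
Indeed, for $\ell\mid m$ the Euler factor is removed. For $\ell\mid M$, the polynomial $1-a_\ell u$ divides the Euler polynomial of the newform attached to $f$. The $\psi$-component of $z_{f,m}$ is then $\prod Q_\ell(\sigma_\ell^{-1})\,z_g$, composed with the inverses of the two isomorphisms of lines above.
\end{proof}

\section{Setting for a family of cuspforms}\label{sec:family}

\subsection{Coleman families}
Let $R=\OO[[X]]$ be the ring of power-bounded functions on an open disc of weights centred at an integer $k_0$. The weight is the function $\bk=k_0+p^rX\in R$, for some $r\ge0$.

\begin{defn}
A \textbf{Coleman family} of slope $s$ is a series $\mathbb F=\sum A_nq^n\in R[[q]]$ with the following properties.
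\begin{enumerate}
\item The element $A_p$ is a unit times a constant of valuation $s$.\footnote{Coleman's construction \cite{Co} gives constant slope on the whole disc, although \cite[Theorem 3.8]{Och18} records it only at arithmetic points. The two conditions are equivalent, because $A_p$ has no zero by the properness of the eigencurve \cite{DL}.}
\item Let $\cK$ be the infinite set of integers $k>s+1$ in the disc with $k\equiv k_0\bmod p-1$; these are the \textbf{arithmetic points}. For $k\in\cK$, the specialization $f_k$ of $\mathbb F$ is a normalized eigenform in $S_k(\Gamma)$.
\end{enumerate}
\end{defn}

A subscript $k$ denotes specialization at $k$, and $V_k=V_{f_k}$. The Euler polynomial of $\mathbb F$ at a prime $\ell$ is $P_\ell(u)=1-A_\ell u+(A_\ell^2-A_{\ell^2})u^2$. We shall use constantly that \emph{an element of $R$ which vanishes at infinitely many $k$ is zero}.

\subsection{Modular symbols over the family}
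Let $\cA=R\langle t\rangle$ be the $p$-adic completion of $R[t]$. Since $v_p(p^n/n!)\ge n/2$, the binomial series for $(1+pu)^{\bk-2}$ converges in $\cA$ for every $u\in\cA$. So $g=\mat abcd\in\mathcal G$ acts on $\cA$ by
\[
(g\varphi)(t)=(d+pbt)^{\bk-2}\,\varphi\Bigl(\frac{at+c/p}{d+pbt}\Bigr).
\]
The map $P\mapsto P(pt,1)$ identifies $\mathcal P_k$ equivariantly with the polynomials of degree $\le k-2$ in $\cA_k[1/p]=K\langle t\rangle$.

\begin{prop}\label{prop:symbol}
For each sign there is $\Phi^\pm\in\Symb(\cA)[1/p]$ with the following properties.
\begin{enumerate}
\item The elements $\lambda^\pm(D):=\Phi^\pm(D)(0)$, for $D\in\Delta_0$, lie in $R$ and have no common prime factor.
\item For every $k\in\cK$, the specialization $\Phi^\pm_k$ is a basis of $V_k^\pm$.
\end{enumerate}
\end{prop}

\begin{rem}
This is a variant of Stevens' overconvergent modular symbols and of his control theorem (see \cite{PS}), with functions in place of distributions.
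\end{rem}

\begin{proof}
\emph{Existence.} Put $A_{-1}=\pm1$. We look for a nonzero $\Phi\in\Symb(\cA)$ with $T_n\Phi=A_n\Phi$ for $n\geq 1$ and $n=-1$. Choose finitely many generators of $\Delta_0$ over $\Z[\Gamma]$, and record $\Phi$ by the vector $\varphi\in\cA^N$ of its values on them. The relations among the generators are $R$-linear conditions on $\varphi$. So are the eigenvalue equations $\widetilde T_n\varphi=A_n\varphi$, where $\widetilde T_n$ is the matrix over $\Z[\mathcal G]$ obtained by writing out the definition of $T_n$. At $k$, the same equations describe the eigensymbols with values in $\OO\langle t\rangle$.

Each coordinate of $\widetilde T_p\varphi$ is a sum of terms $\mat pb01\psi$ with $\psi\in\cA$, and
\begin{equation}\label{eq:Up}
\mat pb01t^i=p^it^i(1+pbt)^{\bk-2-i}.
\end{equation}
Hence the coefficient of $t^n$ in $\widetilde T_p\varphi$ is divisible by $p^n/n!$. Fix $n_0\ge2s+2$ and let $\mathrm{pr}$ be the projection onto the terms of degree $\ge n_0$. The operator $U=A_p^{-1}\,\mathrm{pr}\circ\widetilde T_p$ maps $\cA^N$ into $p\cA^N$, so $1-U$ is invertible.

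If $\widetilde T_p\varphi=A_p\varphi$, then $(1-U)\varphi=\varphi-\mathrm{pr}\,\varphi$ has degree $<n_0$. Thus every solution, over $R$ or at a point $k$, has the form $(1-U)^{-1}\varphi_0$ with $\deg\varphi_0<n_0$. After this substitution we have a system of $R$-linear equations in $Nn_0$ unknowns. It has a nonzero solution at each $k\in\cK$, because $V_k^\pm\ne0$. So its minors of size $Nn_0$ vanish on $\cK$ and are zero. This gives $\Phi\ne0$.

\emph{Proof of (1).} For $\gamma=\mat abcd\in\Gamma$ we have
\begin{equation}\label{eq:gamma}
\Phi(\gamma D)(0)=d^{\bk-2}\,\Phi(D)\bigl(c/(pd)\bigr).
\end{equation}
Taking $\gamma=\mat10{Mn}1$ shows that every $\Phi(D)(Mn/p)$, for $n\in\Z$, occurs among the values $\Phi(D')(0)$. A nonzero element of $\OO\langle t\rangle$ has finitely many zeros in $\Z_p$, so the values $\Phi(D')(0)$ are not all zero. Write their greatest common divisor as $\varpi^eQ$, with $Q$ a distinguished polynomial. The image of $\Phi(D)$ in $(R/Q)\langle t\rangle\simeq\OO\langle t\rangle^{\deg Q}$ has infinitely many zeros, so it vanishes. Therefore $\Phi^\pm=\Phi/(\varpi^eQ)$ lies in $\Symb(\cA)[1/p]$ and satisfies (1).

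\emph{Proof of (2).} By (1) we have $\Phi_k^\pm\ne0$. Let $E$ be the quotient of $\OO\langle t\rangle$ by the polynomials of degree $\le k-2$. By \eqref{eq:Up}, the operator $T_p$ is divisible by $p^{k-1}$ on $\Symb(E)$. Since $s<k-1$, the image of $\Phi_k^\pm$ in $\Symb(E)[1/p]$ is zero. So $\Phi_k^\pm$ takes values in $\mathcal P_k$ and lies in the line $V_k^\pm$.
\end{proof}

\subsection{The Galois representation}
Put $\TT=R\Phi^+\oplus R\Phi^-$, and let $\gamma^+,\gamma^-$ be the dual basis of $\TT^*$. By Proposition \ref{prop:symbol} we have $\TT_k[1/p]=V_k$.

\begin{prop}\label{prop:Galois}
There is an $R$-linear action of $G_\Q$ on $\TT$ which induces the given action on every $V_k$. On each $\TT/\varpi^n\TT$ it factors through a finite Galois group. The map
\[
D\longmapsto\lambda^+(D)\gamma^++\lambda^-(D)\gamma^-
\]
extends to a continuous equivariant map $\pi:\bH\to\TT^*$, which specializes to $\pi_{f_k}$.
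\end{prop}

\begin{proof}
By \eqref{eq:gamma}, the reduction of $\lambda^\pm$ modulo $\varpi^n$ is invariant under $\Gamma_1(Mp^{n'})$ for large $n'$. So $\lambda^\pm$ extends to $\bH$, and modulo $\varpi^n$ it factors through one of the finite groups defining $\bH$. By \eqref{eq:pif}, $\lambda_k^\pm$ is the functional on $\bH$ given by $\Phi_k^\pm\in V_k$. In particular $\lambda^\pm\circ\iota=\pm\lambda^\pm$, where $\iota$ is complex conjugation. We identify $\TT$ with $R\lambda^+\oplus R\lambda^-\subset\operatorname{Hom}(\bH,R)$.

Let $\lambda\in\TT$ and $\sigma\in G_\Q$, and put $\lambda'=\frac12(1\pm\iota)\sigma\lambda$. Since $\pi_{f_k}$ is equivariant, $\lambda'_k$ comes from the line $V_k^\pm$ and is a multiple of $\lambda_k^\pm$. This holds for all $k\in\cK$, so
\[
\lambda'(\eta)\lambda^\pm(\eta')=\lambda'(\eta')\lambda^\pm(\eta)\qquad(\eta,\eta'\in\bH).
\]
Thus $\lambda'=u\lambda^\pm$ with $u\in\operatorname{Frac}R$. The values of $\lambda^\pm$ are coprime, so $u\in R$. Hence $\TT$ is stable under $G_\Q$, and $\pi$ is equivariant by construction.

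Finally, $\lambda^+$ and $\lambda^-$ are nonzero modulo $\varpi$ and have opposite signs, so they are independent over the domain $R/\varpi$. Hence $\TT/\varpi^n\TT$ embeds in $\operatorname{Hom}(\bH',R/\varpi^n)$ for a finite Galois module $\bH'$.
\end{proof}

The representation attached to $\mathbb F$ in \cite{Och18} has the same traces as $\TT$. In the residually irreducible case the two are therefore isomorphic \cite[Th\'eor\`eme 1]{Ca}. The modules of modular symbols $\mathbb{MS}^\pm$ are defined in \cite[\S6.1]{Och18} to be $\TT^\pm$.

\begin{cor}\label{cor:SL}
No Coleman family satisfies \textup{(SL)}.
\end{cor}

\begin{proof}
Condition (SL) implies residual irreducibility, so we may test it on our $\TT$. The image of $G_\Q$ modulo $\varpi$ is finite, whereas $SL_2(R/\varpi)$ is infinite.
\end{proof}

\section{Euler system bound for a family}\label{sec:bound}

\subsection{Statement}
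In this section $\TT$ is any continuous, odd, residually irreducible representation of $G_\Q$ on $R^2$ which is unramified outside $M$. For $\ell\nmid M$ put $P_\ell(u)=\det(1-\mathrm{Frob}_\ell\,u\mid\TT)$, with geometric Frobenius. Put
\[
\Lambda=R[[1+p\Z_p]]=\OO[[X,Y]],\qquad\Lambda_m=R[[G_m]]=\Lambda[(\Z/mp)^\times].
\]
Let $\cT_m=\TT^*(1)\otimes_R\Lambda_m$, where $G_\Q$ acts on $\Lambda_m$ by the inverse of the tautological character. By Shapiro's lemma $H_m(\TT^*)=H^1(\Q_\Sigma/\Q,\cT_m)$. In the notation of the introduction, $\Lambda_1=R\widehat\otimes\Lambda_{\mathrm{cyc}}$ and $\cT_1=(\TT\widehat\otimes\Lambda_{\mathrm{cyc}}^\sharp)^*(1)$. The ring $\Lambda_1$ is a product of $p-1$ copies of $\Lambda$, which we call its components.

\begin{defn}
An \textbf{Euler system} for $\TT$ is a family of classes $\cZ(m)\in H_m(\TT^*)$, indexed by the square-free $m$ prime to $M$, such that $\operatorname{cor}\cZ(m\ell)=P_\ell(\sigma_\ell^{-1})\cZ(m)$ for all primes $\ell\nmid mM$.
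\end{defn}

Let $\Sigma$ be a finite set containing $p$, $\infty$ and the primes at which $\TT$ ramifies. Put
\[
H^i=H^i(\Q_\Sigma/\Q,\cT_1),\qquad\cL=\bigoplus_{\ell\in\Sigma\setminus\{\infty\}}H^2(\Q_\ell,\cT_1).
\]
By Poitou--Tate duality and residual irreducibility, the map $H^2\to\cL$ is onto. Its kernel is $\Sha^2$.

\begin{thm}\label{thm:bound}
Assume \textup{(BI)}. Let $\{\cZ(m)\}$ be any Euler system for which $\cZ(1)$ is nonzero in every component. Then $H^2$ is torsion over $\Lambda_1$ and
\[
\ch(\cL)\cdot\ch\bigl(H^1/\Lambda_1\cZ(1)\bigr)\subset\ch(H^2).
\]
\end{thm}

\begin{rem}
A bound of this kind is the main result of \cite{Och05}, where it is proved by induction on the number of variables. The use of non-arithmetic specializations comes from \cite{Och05} and \cite{MR}. We specialize a determinant rather than a characteristic ideal, an idea taken from the work of Kato and Fouquet on fundamental lines (see \cite{Fo}). This avoids pseudo-null submodules and control theorems.
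\end{rem}

\subsection{Proof}
We use the following case of the classical bound.

\begin{thm}[{Rubin \cite[Theorem 2.2.2]{Ru}}]\label{thm:Rubin}
Let $T$ be a residually irreducible representation of $\operatorname{Gal}(\Q_\Sigma/\Q)$ over the ring of integers of a $p$-adic field, with uniformizer $\varpi'$. Suppose that $G_{\Q(\mu_{p^\infty})}$ contains an element acting as $-1$, and an element $\tau$ such that $T/(\tau-1)T$ is free of rank one. If $c\in H^1(\Q,T)$ is the bottom class of an Euler system for $T$, then
\[
\operatorname{length}\Sha^2(T)\le\sup\{n: c\in\varpi'^{\,n}H^1(\Q,T)+H^1(\Q,T)_{\mathrm{tors}}\}.
\]
\end{thm}

Rubin bounds a Selmer group which contains the dual of $\Sha^2(T)$. His two error terms vanish because the element acting as $-1$ is central in the Galois group that defines them.

\begin{lemma}\label{lem:complex}
For each $m$ there is a map $\partial:\Lambda^a\to\Lambda^b$ such that $H^1(\Q_\Sigma/\Q,\cT_m\otimes_\Lambda N)$ and $H^2(\Q_\Sigma/\Q,\cT_m\otimes_\Lambda N)$ are the kernel and cokernel of $\partial\otimes N$, functorially in the finitely generated $\Lambda$-module $N$. Here $\Sigma$ is taken to contain the divisors of $m$. The same holds for each component of $\cT_1$, with $a=b+1$.
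\end{lemma}

\begin{proof}
The complex $R\Gamma(\Q_\Sigma/\Q,\cT_m)$ is perfect over $\Lambda$ and commutes with derived tensor products \cite[\S1.6]{FK06}. In a minimal representative, the rank in degree $i$ is the dimension of $H^i(\Q_\Sigma/\Q(\mu_{mp}),\overline\TT{}^*(1))$, where $\overline\TT$ is the residual representation. This group vanishes for $i>2$ because $p$ is odd. It vanishes for $i=0$ because $\overline\TT$, being odd and irreducible, is absolutely irreducible and so has no invariants over an abelian extension. The equality $a=b+1$ is Tate's Euler characteristic formula.
\end{proof}

By a \emph{point} we mean a continuous $\OO$-algebra homomorphism $x:\Lambda\to\OO_x$, where $\OO_x$ is the ring of integers of a finite extension of $K$. Let $v$ be the normalized valuation of $\OO_x$.

\begin{lemma}\label{lem:points}
Let $q=b/a$, with $a,b\in\Lambda$ nonzero and coprime, and let $0\ne g\in\Lambda$. If $v(q(x))\ge0$ at every point where $abg$ does not vanish, then $q\in\Lambda$.
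\end{lemma}

\begin{proof}
Suppose that $a$ is not a unit. Choose a non-unit $u$ which is prime to $a$ and divisible by each prime factor of $pg$ that does not divide $a$. Every prime factor of $pabg$ divides exactly one of $a$ and $ub$. So $a-ub$ is a non-unit prime to $pabg$; let $\mathfrak p$ be one of its prime factors. The two-dimensional local domain $\Lambda/\mathfrak p$ has infinitely many primes of height one, and only finitely many of them contain $pabg$. The quotient by any other one is finite over $\OO$ and gives a point $x$. At this point $q(x)=u(x)^{-1}$ has negative valuation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We work in one component $\cT$ of $\cT_1$ and keep the notation $H^i$, $\cL$. Take $\partial:\Lambda^{b+1}\to\Lambda^b$ as in Lemma \ref{lem:complex}, and write $\cZ(1)=(z_0,\dots,z_b)\in\ker\partial$.

Local duality identifies $H^2(\Q_\ell,\cT)$ with the coinvariants $\cT(-1)_{G_{\Q_\ell}}$. So $\cL$ commutes with base change. It is torsion, because no prime splits completely in the cyclotomic $\Z_p$-extension. Let $e$ be a nonzero element of its Fitting ideal.

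Let $x$ be a point at which $e$ and some $z_i$ do not vanish, and put $T_x=\cT\otimes_\Lambda\OO_x$. Specializing and twisting \cite[\S6.3]{Ru} gives an Euler system for $T_x$ with bottom class $(z_i(x))_i$. By (BI), Theorem \ref{thm:Rubin} applies. The group $H^1(\Q,T_x)$ is torsion-free, and $H^1(\Q_\Sigma/\Q,T_x)$ is saturated both in it and in $\OO_x^{b+1}$. So the bound of that theorem equals $\min_iv(z_i(x))$. The local groups $H^2$ have total length at most $v(e(x))$. Hence
\begin{equation}\label{eq:length}
\operatorname{length}\operatorname{coker}\partial(x)\le v(e(x))+\min_iv(z_i(x)).
\end{equation}
In particular $\partial$ has rank $b$, and $H^2$ is torsion.

The vector $(\delta_0,\dots,\delta_b)$ of signed maximal minors of $\partial$ spans $\ker\partial$ over $\operatorname{Frac}\Lambda$. So $z_i=q\delta_i$ for some $q\in\operatorname{Frac}\Lambda$. The left side of \eqref{eq:length} is $\min_iv(\delta_i(x))$. Thus \eqref{eq:length} says that $v((eq)(x))\ge0$ wherever the denominator of $q$ does not vanish. By Lemma \ref{lem:points}, $eq\in\Lambda$. The greatest common divisor of all the elements $e$ generates $\ch(\cL)$, so $q\cdot\ch(\cL)\subset\Lambda$.

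Let $\delta=\gcd(\delta_0,\dots,\delta_b)$. Then $\ch(H^2)=(\delta)$, and $H^1$ is free with basis $(\delta_i/\delta)_i$. Hence $\ch(H^1/\Lambda\cZ(1))=(q\delta)$, and the theorem follows.
\end{proof}

\section{Application to the Main Conjecture on a Coleman family}

We return to the setting of \S\ref{sec:family} and assume that $\TT$ is residually irreducible. Fix bases $\Xi^\pm$ of $\TT^\pm$, and put $\Xi=\Xi^++\Xi^-$. Let $b_k^\pm$ and $\Omega_k^\pm$ be the bases and periods of $f_k$.

\subsection{The two-variable $p$-adic $L$-function}
Let $\mathcal H_{h,\mathrm{cyc}}$ be the Banach space of distributions of order $h$ on $G_1=\Z_p^\times$, and let $\mathcal H^+_{h,\mathrm{cyc}}$ be its unit ball. We regard $R\widehat\otimes\mathcal H^+_{h,\mathrm{cyc}}$ as the module of power series in $X$ with coefficients in $\OO\otimes\mathcal H^+_{h,\mathrm{cyc}}$.

For $\phi$ of conductor $p^n$, we normalize the Gauss sum as $\tau(\phi)=\sum_a\phi(a)e^{-2\pi ia/p^n}$. Put $e_p(k,j,\phi)=(p^{j-1}/a_p(f_k))^n$ if $n\geq1$, and $e_p(k,j,1)=1-p^{j-1}/a_p(f_k)$.

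\begin{thm}\label{thm:Lp}
There are $L_p\in R\widehat\otimes\mathcal H^+_{h,\mathrm{cyc}}$ and $\nu_k\in K^\times$ with the following property. Define $p$-adic periods $C_k^\pm\in K^\times$ by $\nu_k\Xi_k^\pm=C_k^\pm b_k^\pm$. Then
\[
L_p(k,\chi_{\mathrm{cyc}}^j\phi)=C_k^\epsilon\,(-1)^j(j-1)!\,e_p(k,j,\phi)\,\tau(\phi)\,\frac{L(f_k,\phi^{-1},j)}{(2\pi i)^j\,\Omega_k^\epsilon}
\]
for $k\in\cK$, $1\le j\le k-1$ and $\phi$ of $p$-power conductor, where $\epsilon=(-1)^{j-1}\phi(-1)$.
\end{thm}

The scalar $\nu_k$ only selects an isomorphism $\TT_k[1/p]\simeq V_k$.\footnote{Theorem 6.1 of \cite{Och18} adds that $C_k^\pm$ is a unit for $p$-optimal periods, a notion which is defined there only conditionally. That addition is not part of \cite[Theorem 3]{Och18}, and we do not prove it. The normalization of our Euler system is fixed by Theorem \ref{thm:zeta}, which involves no periods.}

\begin{proof}
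We carry out the construction of \cite{MTT} over $R$. Put $\nu=p^{n_1}\prod_{0\le l<\lfloor s\rfloor}(\bk-2-l)$, with $n_1$ to be chosen. It does not vanish on $\cK$. The coefficient of $t^l$ in $\Phi_{f_k}(D)$ is $\binom{k-2}{l}p^l\int_Df_k(z)z^l\,dz$. Accordingly, for $0\le l\le\lfloor s\rfloor$ we define
\[
\int_{a+p^n\Z_p}(u-a)^l\,d\mu=\frac{p^{nl}}{A_p^{n}}\cdot\frac{\nu}{\binom{\bk-2}{l}p^l}\cdot\bigl(\text{coefficient of $t^l$ in }\Xi(D_{-a/p^n})\bigr)\in R[1/p].
\]
At $k\in\cK$ these are the moments of $\sum_\pm(C_k^\pm/\Omega_k^\pm)\mu_{f_k}^\pm$. Here $\mu_{f_k}^\pm$ are the even and odd parts of the classical distribution
\[
\int_{a+p^n\Z_p}P\,d\mu_{f_k}=a_p(f_k)^{-n}\int_{-a/p^n}^{i\infty}f_k(z)P(p^nz+a)\,dz\qquad(\deg P\le k-2).
\]
So $\mu$ is well defined and additive, because this is true at every $k$.

The Gauss valuations of its moments are at least $n(l-s)$ minus a constant. By the theorem of Amice--V\'elu and Vishik \cite[Th\'eor\`eme II.3.2]{Cz}, applied to each coefficient in $X$, it extends uniquely to a distribution of order $s$. By the same uniqueness, its specialization at $k$ is given by the above formula in all degrees $\le k-2$. Let $L_p$ be the restriction of $u^{-1}\mu$ to $\Z_p^\times$; it lies in the unit ball when $n_1$ is large. The stated formula is then the usual evaluation of $\int_{\Z_p^\times}\phi(u)u^{j-1}d\mu_{f_k}$ \cite[Chapter I, \S14]{MTT}.
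\end{proof}

\subsection{Construction of the Euler system}

\begin{thm}\label{thm:zeta}
For every $m$ prime to $p$ there is a unique $R$-linear map
\[
\mathbf z_m:\TT^*\longrightarrow H_m(\TT^*)
\]
such that $\mathbf z_m(\gamma)_k=z_{f_k,m}(\gamma_k)$ for all $\gamma\in\TT^*$ and $k\in\cK$. For a prime $\ell\nmid mp$ we have $\operatorname{cor}\circ\,\mathbf z_{m\ell}=P_\ell(\sigma_\ell^{-1})\,\mathbf z_m$.
\end{thm}

\begin{rem}
Pushing Kato's classes down from a tower of modular curves is the starting point of \cite{Och06} and \cite{FK12} for Hida families, and of the works in (b) and (c) of the introduction. The use of coprime denominators goes back to Kato's proof of integrality for one form \cite[\S13]{Ka}. Nakamura \cite{Na} also reduces integrality to the case of a single form, and \cite{BB} contains a partial normalization over the eigencurve.
\end{rem}

\begin{proof}
By Lemma \ref{lem:complex} we have inclusions
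\[
H_m(\TT^*)=\ker\partial\subset\Lambda^a,\qquad H_m(V_k^*)\otimes\overline\Q_p\subset(\OO[[Y]]\otimes\overline\Q_p)^a,
\]
compatible with specialization. So a class is determined by its specializations. This gives uniqueness. It also reduces the norm relation to the one for $z_{f_k,m}$, which follows from Lemma \ref{lem:tame} and \eqref{eq:semilinear}.

Fix a sign. Write $z_k=z_{f_k,m}(\gamma_k^\pm)$ and $\lambda_x=\lambda^\pm(D_x)$. We must find a vector in $\Lambda^a$ which specializes to $z_k$ for all $k\in\cK$. Such a vector is automatically killed by $\partial$.

For $x\in\Q$ with denominator $B$, choose $c$ and $y_x$ as in Theorem \ref{thm:Kato}(2). Put
\begin{align*}
y&=\tfrac12(1\pm\sigma_{-1})\,\pi(y_x)\in H_m(\TT^*),\\
W&=(c^2-\sigma_c)(c^2-c^{2-\bk}\sigma_c)\prod_{\ell\mid B,\ \ell\nmid mp}P_\ell(\sigma_\ell^{-1})\in\Lambda_m .
\end{align*}
By Theorem \ref{thm:Kato}(2), \eqref{eq:semilinear} and \eqref{eq:zfm}, the classes $y_k$ and $(\lambda_xW)_k\,z_k$ have the same image under every $\ev_{k-1,\chi}$. Lemma \ref{lem:tame} gives
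\begin{equation}\label{eq:key}
y_k=(\lambda_xW)_k\,z_k\qquad(k\in\cK).
\end{equation}

\emph{Division by $W$.} Let $w\in\Lambda$ be the determinant of $W$ on the free $\Lambda$-module $\Lambda_m$. By Cayley--Hamilton, $w=W'W$ with $W'\in\Lambda_m$. We claim that $w$ is nonzero modulo the maximal ideal of $R$. Each factor of $W$ has the form $Q(\sigma_b^{\pm1})$, where $b>1$ is an integer and $Q$ is a polynomial with unit constant term. The image of $\sigma_b^{\pm 1}$ in $1+p\Z_p$ is $(1+Y)^\alpha$ with $\alpha\neq0$. So the determinant of this factor reduces to a product of terms $\overline Q(\zeta(1+Y)^\alpha)$ with $\zeta\in\overline{\mathbb F}_p^\times$. These terms are nonzero, since $(1+Y)^\alpha$ is not constant.

Weierstrass division in $R[[Y]]$ now gives
\[
W'y=w\,\xi_x+\rho,\qquad\xi_x\in\Lambda^a,\quad\rho\in R[Y]^a,
\]
where $\deg\rho$ is less than the Weierstrass degree of $w$. That is also the Weierstrass degree of each $w_k$. By \eqref{eq:key}, $w_k$ divides $\rho_k$ over $\OO[[Y]]\otimes\overline\Q_p$, so $\rho_k=0$. Hence
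\[
(\xi_x)_k=(\lambda_x)_k\,z_k\qquad(k\in\cK).
\]

\emph{Division by $\lambda_x$.} It follows that $\lambda_{x'}\xi_x=\lambda_x\xi_{x'}$ for all $x,x'\in\Q$. So there is $z\in(\operatorname{Frac}\Lambda)^a$ with $\xi_x=\lambda_xz$ for all $x$. The $\lambda_x$ are coprime in $R$ by Proposition \ref{prop:symbol}(1), and hence in $R[[Y]]$. Therefore $z\in\Lambda^a$. For each $k$ some $(\lambda_x)_k$ is nonzero, so $z$ specializes to $z_k$. We set $\mathbf z_m(\gamma^\pm)=z$.
\end{proof}

For $\Phi\in\TT$ let $\Phi^\dagger\in\TT^*$ be the functional $\Phi'\mapsto(\Phi\wedge\Phi')/(\Phi^+\wedge\Phi^-)$. The map $\Phi\mapsto\Phi^\dagger$ is an isomorphism of $R$-modules which exchanges the two signs. We define
\[
\cZ(m)=\mathbf z_m(\Xi^\dagger).
\]

We recall the form of the Coleman map which occurs in the statement of \cite[Theorem 3]{Och18}. It is constructed in \cite{NO} when $\TT$ is residually irreducible at $p$. It is a map
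\[
\operatorname{Col}:H^1(\Q_p,\cT_1)\to\mathbb D\widehat\otimes\mathcal H_{h,\mathrm{cyc}},
\]
where $\mathbb D$ is free of rank one over $R[1/p]$ with fibres $\mathcal D_{f_k}$. For $1\leq j\leq k-1$ and $\phi\ne1$, its value at $(k,\chi_{\mathrm{cyc}}^j\phi)$ is $(-1)^j(j-1)!\,e_p(k,j,\phi)\tau(\phi)\exp^*_{j,\phi^{-1}}$. The Gauss sum comes from trivializing $D_{\mathrm{dR}}(\phi^{-1})$. We use only this interpolation property.

\begin{cor}\label{cor:ES}
\begin{enumerate}
\item The classes $\cZ(m)$ form an Euler system for $\TT$.
\item There are bases $\omega_k$ of $\mathcal D_{f_k}\otimes\overline\Q_p$ such that
\[
\exp^*_{j,\chi}(\cZ(m)_k)=C_k^\epsilon\,\frac{L_{(pm)}(f_k,\chi,j)}{(2\pi i)^j\,\Omega_k^\epsilon}\,\omega_k
\]
for $k\in\cK$, $1\le j\le k-1$ and $\chi$ modulo $mp^n$, where $\epsilon=(-1)^{j-1}\chi(-1)$.
\item For any map $\operatorname{Col}$ as above we have $\operatorname{Col}(\operatorname{loc}_p\cZ(1))=\boldsymbol\omega\otimes L_p$, where $\boldsymbol\omega\in\mathbb D\otimes\operatorname{Frac}R$ specializes to $\omega_k$ at each $k\in\cK$. One can choose $L_p$ and the $\nu_k$ so that $\boldsymbol\omega$ is a basis of $\mathbb D$.
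\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is contained in Theorem \ref{thm:zeta}.

The image of $\per$ is the annihilator of $\Phi_{f_k}$, which is spanned by $\Phi_{f_k}^\dagger$. Define $\omega_k$ by $\per(\omega_k)=\nu_k^{-1}\Phi_{f_k}^\dagger$. The components of sign $-\epsilon$ of $\per(\omega_k)$ and of $\Xi_k^\dagger$ are then $\nu_k^{-1}\Omega_k^\epsilon(b_k^\epsilon)^\dagger$ and $\nu_k^{-1}C_k^\epsilon(b_k^\epsilon)^\dagger$. So (2) restates \eqref{eq:zfm}.

For (3), choose a basis $d$ of $\mathbb D$. Write $\operatorname{Col}(\operatorname{loc}_p\cZ(1))=d\otimes L'$ and $\omega_k=u_kd_k$. By (2), $L'_k$ and $u_kL_{p,k}$ agree at every $\chi^j_{\mathrm{cyc}}\phi$ with $1\le j\le k-1$ and $\phi\ne1$. For $k\ge h+2$ these values determine a distribution of order $h$. So the coefficient sequences of $L'$ and $L_p$ are proportional at infinitely many $k$, and $L'=uL_p$ with $u\in\operatorname{Frac}R$.

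For each $k\in\cK$, one of the above values of $L_{p,k}$ is nonzero by Theorem \ref{thm:Kato}(1). Hence $u$ is regular at $k$ with value $u_k$, and we take $\boldsymbol\omega=ud$. For the last assertion, scale $d$ so that $L'$ lies in the unit ball. Then replace $L_p$, $\nu_k$, $\omega_k$ by $L'$, $u_k\nu_k$, $d_k$.
\end{proof}

\subsection{The inclusion in the two-variable Main Conjecture}
We can now complete the proof of Theorem 1.

\begin{thm}\label{thm:IMC}
Assume \textup{(BI)}. Then $H^2$ is a torsion $\Lambda_1$-module, and
\[
\ch\bigl(H^1/\Lambda_1\cZ(1)\bigr)\subset\ch(\Sha^2),\qquad
\ch(\cL)\cdot\ch\bigl(H^1/\Lambda_1\cZ(1)\bigr)\subset\ch(H^2).
\]
\end{thm}

\begin{rem}\label{rem:final}
\begin{enumerate}
\item For any odd representation, (SL) implies (BI). Indeed, in a basis where complex conjugation is $\mat100{-1}$, its commutators with the elementary matrices give all elementary matrices. If $p\ge7$ and the residual image contains $SL_2(\mathbb F_p)$, then (BI) holds by the main theorem of \cite{Ma}, applied to the image of $G_{\Q(\mu_{p^\infty})}$.
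\item Suppose, as in \cite{Och18}, that $\TT$ is residually irreducible at $p$. Then $H^2(\Q_p,\cT_1)=0$. For $\ell\neq p$, the description by coinvariants shows that $\ch H^2(\Q_\ell,\cT_1)$ is generated by the Euler factor
\[
E_\ell=\det\bigl(1-\mathrm{Frob}_\ell\,\sigma_\ell^{-1}\mid\TT^{I_\ell}\otimes\operatorname{Frac}R\bigr).
\]
So the inclusion of \cite[Theorem 6.8]{Och18}, with the whole of $H^2$, holds under (BI) for the class $\prod_{\ell\in\Sigma\setminus\{p,\infty\}}E_\ell\cdot\cZ(1)$. It holds for $\cZ(1)$ itself in each component where the $E_\ell$ are units.
\item In the other components one should not expect it for $\cZ(1)$. It would mean that $q\in\Lambda$ in the proof of Theorem \ref{thm:bound}, and specializing would give the same inclusion for $f_k$. If $f_k$ is new away from $p$, this contradicts Kato's Main Conjecture \cite[Conjecture 12.10]{Ka}, which predicts equality with the kernel of localization at the primes $\ell\ne p$ (see \cite[\S1.1]{Na}).
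\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:IMC}]
Take $k\in\cK$ with $k\ge4$. Each component of $\Lambda_1$ contains a character $\chi_{\mathrm{cyc}}^{k-1}\phi$, and $L_{(p)}(f_k,\phi^{-1},k-1)\ne0$ because its Euler product converges absolutely. Both sign components of $\Xi_k^\dagger$ are nonzero. By \eqref{eq:zfm}, the class $\cZ(1)$ is therefore nonzero in every component. Theorem \ref{thm:bound} gives the torsion property and the second inclusion. The first inclusion is equivalent to it, since $\ch(H^2)=\ch(\Sha^2)\ch(\cL)$.
\end{proof}

\end{document}
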